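\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Holomorphic annuli and Gromov hyperbolicity]{Holomorphic annuli and Gromov hyperbolicity of the Kobayashi metric on domains of finite type}
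\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize Gromov hyperbolicity of the Kobayashi metric among finite type domains in $\Cb^n$ that have holomorphic support functions. This class contains the locally convexifiable domains of finite type and the smooth domains defined by sums of squares. The metric is Gromov hyperbolic exactly when the cores of all holomorphic annuli have uniformly bounded diameter, and it is always hyperbolic up to a logarithmic error. As an application, we attach to each smooth plane curve a real analytic domain in $\Cb^4$ that is Gromov hyperbolic if and only if the affine line maps non-trivially to the complement of the curve.
\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

A \emph{domain of finite type} will mean a bounded pseudoconvex domain in $\Cb^n$ whose boundary is $C^\infty$ and has finite D'Angelo type. Balogh and Bonk~\cite{BB} proved that the Kobayashi distance $d_\Omega$ of a bounded strongly pseudoconvex domain is Gromov hyperbolic, and asked whether this holds for all domains of finite type. It holds for convex and locally convexifiable domains (Zimmer~\cite{Zi}), in $\Cb^2$ (Fiacchi~\cite{Fi}), in Levi corank one (Zhang~\cite{Zh}), and for $\Cb$-convex domains (Sarkar~\cite{Sa}). However, Edigarian~\cite{E1} recently showed that it fails for
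\[
\{ \abs{w}^2+\abs{z_1z_2(z_1-z_2)}^2+\abs{z_1}^8+\abs{z_2}^8<1\}\subset\Cb^3.
\]
The problem is therefore to decide which domains of finite type are Gromov hyperbolic. We solve it, in every dimension, for the following class.

\begin{definition}
A domain $\Omega$ \emph{has support functions} if there are $r_0,C_0>0$ such that for each $p\in\partial\Omega$ some holomorphic function $h_p$ on the ball $B_{r_0}(p)$ satisfies
\[
\abs{h_p}\le C_0,\quad h_p(p)=0,\quad \norm{dh_p(p)}=1,\quad \Real h_p>0 \text{ on } \Omega\cap B_{r_0}(p).
\]
\end{definition}

Smooth locally convexifiable domains have support functions. So does every bounded domain cut out by a defining function $\sum\abs{H_j}^2-1$ with $H=(H_j)$ holomorphic, since one can take a multiple of $1-\ip{H,H(p)}$. The same is true if such defining functions exist only locally. In particular the class contains Edigarian's example.

For $0<r\le 1/4$ put
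\[
A_r=\{r<\abs{\zeta}<1\},\qquad A_r'=\{2r\le\abs{\zeta}\le 1/2\}.
\]
An \emph{annulus in $\Omega$} is a holomorphic map $\varphi:A_r\to\Omega$, and its \emph{core} is $\varphi(A_r')$.

\begin{definition}
A domain $\Omega$ \emph{has bounded annuli} if the $d_\Omega$-diameters of the cores of all annuli in $\Omega$ are bounded by one constant, independent of $r$ and $\varphi$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose $\Omega$ is a domain of finite type with support functions. Then $(\Omega,d_\Omega)$ is Gromov hyperbolic if and only if $\Omega$ has bounded annuli. In that case the identity map extends to a homeomorphism from the Gromov compactification onto $\overline\Omega$.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item The hyperbolic diameter of $A_r'$ in $A_r$ is unbounded as $r\to0$, so the condition is not a consequence of the Schwarz lemma.
\item Cores always have bounded diameter for the inner Carath\'eodory distance, by~\eqref{eq:laurent} below. So the condition is automatic when the Kobayashi and Carath\'eodory metrics are comparable, as they are for convex domains~\cite{Le}. It is also automatic for locally convexifiable domains, because the middle of a long annulus has small Euclidean diameter and so fits in one chart. Thus Theorem~\ref{thm:main} contains the hyperbolicity theorems of~\cite{Zi} for $C^\infty$ boundaries. We do not use those theorems.
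\item Some domains of finite type have no support functions~\cite{KN}. We prove nothing about them, and in particular we do not recover~\cite{Fi,Zh}.
\end{enumerate}
\end{remark}

Even when hyperbolicity fails, it fails only slightly. Write $\delta(x)=\dist(x,\partial\Omega)$ and let $(x|y)_o$ be the Gromov product at a fixed point $o\in\Omega$. We call a symmetric positive function $\sigma$ a \emph{quasi-ultrametric} if $\sigma(x,z)\le K\max\{\sigma(x,y),\sigma(y,z)\}$ for some constant $K$. It need not vanish on the diagonal.

\begin{theorem}\label{thm:formula}
Suppose $\Omega$ is a domain of finite type with support functions. There are $C>0$ and a quasi-ultrametric $\sigma:\Omega\times\Omega\to(0,1]$ with $\sigma(x,y)\ge\delta(x)/C$ such that
\begin{equation}\label{eq:formula}
-C\le d_\Omega(x,y)-\log\frac{\sigma(x,y)}{\sqrt{\delta(x)\delta(y)}}\le C\log\log\frac{10}{\sigma(x,y)}.
\end{equation}
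Consequently, for all $x,y,z\in\Omega$,
\begin{equation}\label{eq:fourpoint}
\min\{(x|y)_o,(y|z)_o\}\le (x|z)_o+C\log\big(2+(x|z)_o\big).
\end{equation}
If $\Omega$ has bounded annuli, the right side of~\eqref{eq:formula} can be replaced by a constant.
\end{theorem}

For $\{\abs{w}^2+\abs{z_1z_2}^2+\norm{z}^6<1\}$ the order of the error in~\eqref{eq:formula} cannot be lowered by any choice of $\sigma$ (Proposition~\ref{prop:sharp}).

Our main application shows that Gromov hyperbolicity detects rational curves. Let $f$ be a homogeneous polynomial of degree $d\ge2$ on $\Cb^n$, $n\geq 2$, with $df\neq0$ off the origin. For an integer $N>d$ put
\[
\Omega_f=\{(w,z)\in\Cb\times\Cb^n:\abs{w}^2+\abs{f(z)}^2+\norm{z}^{2N}<1\},\qquad X=\{f=0\}\subset\Pb^{n-1}.
\]
The boundary of $\Omega_f$ is real analytic. It has type $2N$ along the circle $z=0$ and is strongly pseudoconvex elsewhere.

\begin{theorem}\label{thm:curves}\
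\begin{enumerate}
\item If $n\ge3$ and there is a non-constant morphism $\Cb\to\Pb^{n-1}\setminus X$ of algebraic varieties, then $(\Omega_f,d_{\Omega_f})$ is Gromov hyperbolic.
\item If $X$ is Kobayashi hyperbolic and there is no such morphism, then $(\Omega_f,d_{\Omega_f})$ is not Gromov hyperbolic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:plane}
Let $n=3$. Then $\Omega_f\subset\Cb^4$ is Gromov hyperbolic if and only if there is a non-constant morphism $\Cb\to\Pb^2\setminus X$. This holds for every $f$ when $d\le3$. When $d\ge4$ it holds for $f=z_1^d+z_2^d+z_3^d$ and fails for very general $f$.
\end{corollary}

So in dimension four the property is not determined by the type, and it is not open in an algebraic family of domains of constant type. The model of $\Omega_f$ at $z=0$ is $\{\Real w+\abs{f}^2<0\}$, which has infinite type. Hence these domains are not $h$-extendible, unlike the finite type domains in~\cite{BB,Zi,Fi,Zh,Sa}.

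\subsection{Outline and sources of the ideas}
A bounded holomorphic function on a long annulus varies exponentially little in the middle. In Part~1 we use this to slide the middle of an annulus towards $\partial\Omega$. Hyperbolicity then lets us sum a geometric series. In Part~2 we build from the support functions a polynomial polyhedron of bounded degree around each point near the boundary. These polyhedra shrink, as seen by bounded holomorphic functions, when they are translated inwards. Each can also be crossed by a bounded number of annuli. Part~3 treats the domains $\Omega_f$.

The shape of~\eqref{eq:formula} comes from~\cite{BB}, and the weights $\delta^\theta$ come from~\cite{BHK,GW}. Proposition~\ref{prop:expand} is a coarse counterpart of the expansion property of Wang and Zimmer~\cite{WZ}. Cutting algebraic sets into discs and annuli is the idea behind the complex cells of~\cite{BN}. Lemma~\ref{lem:polar} is a quantitative form of D'Angelo's holomorphic decomposition~\cite{DA}. The use of the level sets of $f$ to obstruct hyperbolicity is due to Edigarian~\cite{E1}, and Lemma~\ref{lem:retract} follows his localization argument. Lemma~\ref{lem:gradient} is a rescaling argument of Brody--Zalcman type.

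\begin{question}
What replaces Theorem~\ref{thm:main} for domains of finite type without support functions?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\Delta$ be the unit disc and $B_r=B_r(0)$. The infinitesimal Kobayashi metric $K_\Omega$ is normalized by $K_\Delta(0;1)=1$, and $d_\Omega$ is its integrated distance. We write $\osc_X f$ for the diameter of $f(X)$.

Until the end of Part~2, $\Omega$ is a domain of finite type with support functions, scaled so that $\diam\Omega\le1$. Constants $C,c>0$ depend only on $\Omega$ and $o$ and may change from line to line. We call $\delta(x)$ the \emph{depth} of $x$. Let $\rho$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Let $\nu(p)$ be the inner unit normal at $p\in\partial\Omega$ and put $p_t=p+t\nu(p)$. Near $\partial\Omega$, the function $\rho$ and the nearest point projection $\pi$ are smooth. The constant $t_0>0$ is small and will be decreased finitely many times.

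Comparison with interior balls gives
\begin{align}
d_\Omega(p_s,p_t)&\le\tfrac12\log(t/s)+C &&\text{if } 0<s\le t\le t_0,\label{eq:vertical}\\
d_\Omega(x,y)&\le1&&\text{if }\norm{x-y}\le\delta(x)/2.\label{eq:near}
\end{align}
Define
\[
\kappa(x,y)=\sqrt{\delta(x)\delta(y)}\,e^{d_\Omega(x,y)}.
\]
Moving $x$ and $y$ along their normal lines until~\eqref{eq:near} applies, or until they lie in a fixed compact set, we get
\begin{equation}\label{eq:kappa}
\kappa(x,y)\le C\big(\norm{x-y}+\delta(x)+\delta(y)\big).
\end{equation}

\subsection{Gromov hyperbolicity}
Put $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. A geodesic space is Gromov hyperbolic if and only if $e^{-2(x|y)_o}$ is a quasi-ultrametric for one base point $o$~\cite[Chapter III.H]{BH}. We also need Frink's chain inequality~\cite[Section 2.2]{BS}: for each quasi-ultrametric $\sigma$ there are $\alpha\in(0,1]$ and $C$ such that
\begin{equation}\label{eq:frink}
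\sigma(x_0,x_l)^\alpha\le C\sum_{j=1}^{l}\sigma(x_{j-1},x_j)^\alpha
\end{equation}
for all $l\ge1$ and all points $x_0,\dots,x_l$. To apply the usual statement, reset $\sigma$ to zero on the diagonal and note that $\sigma(x,x)\le K\sigma(x,y)$.

\subsection{Finite type}
We use finite type only through the following estimate~\cite{Cho}. A self-contained proof is in~\cite[Section 3]{E2}, and the real analytic case is in~\cite{DF}. There is $\epsilon\in(0,1/4]$ such that
\begin{equation}\label{eq:power}
K_\Omega(x;v)\ge c\norm{v}\delta(x)^{-2\epsilon}.
\end{equation}
We fix an integer $k\ge2/\epsilon$.

\subsection{Support functions}
Since $\nabla\Real h_q(q)=\nu(q)$, we can fix a small $r_1\le r_0/10$ such that
\begin{equation}\label{eq:hlower}
\Real h_q(y)\ge\delta(y)/2\qquad\text{for } q\in\partial\Omega,\ y\in\Omega\cap B_{4r_1}(q).
\end{equation}
To see this, integrate from $\pi(y)$, where $\Real h_q\ge0$, to $y$. We take $t_0^\epsilon$ much smaller than $r_1$. At $x=p_t$ we have $\Real h_p(x)=t+O(t^2)$ and $\nabla\Real h_p(x)=\nabla\delta(x)+O(t)$. Hence
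\begin{equation}\label{eq:dlog}
\abs{d(\log\delta)(x)v}\le(1+Ct)\frac{\abs{dh_p(x)v}}{\Real h_p(x)}+C\norm{v}.
\end{equation}
Put $\hat\delta=\min\{\delta,t_0\}$, which is comparable to $\delta$.

\begin{lemma}\label{lem:normal}\
\begin{enumerate}
\item If $q\in\partial\Omega$ and $x\in\Omega\cap B_{2r_1}(q)$, then $\abs{dh_q(x)v}\le C\Real h_q(x)\,K_\Omega(x;v)$.
\item The function $\log\hat\delta$ is Lipschitz for $d_\Omega$.
\item $\frac12\abs{\log(\delta(x)/\delta(y))}\le d_\Omega(x,y)+C$ for all $x,y\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi:\Delta\to\Omega$ be holomorphic with $\varphi(0)=x$. As $\Omega$ is bounded, $\varphi$ maps a fixed smaller disc into $B_{r_1}(x)$. The Schwarz lemma for the right half plane gives (1), and then~\eqref{eq:dlog} gives (2).

For (3), let $t=\delta(x)$ be small. By (2) there is $\beta\in(0,\epsilon/2]$ such that $\delta\circ\varphi\le Ct^{1/2}$ on $(1-t^\beta)\Delta$. On that disc~\eqref{eq:power} gives $\norm{\varphi'}\le Ct^{\epsilon-\beta}$, so its image lies in $B_{r_1}(x)$. The Schwarz lemma, \eqref{eq:power} and~\eqref{eq:dlog} now give
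\[
\abs{d(\log\delta)(x)v}\le2(1+Ct^\beta)K_\Omega(x;v).
\]
So $\chi\circ\hat\delta$ is $1$-Lipschitz, where $\chi'(t)=1/(2t(1+Ct^\beta))$. Since $\chi(t)=\frac12\log t+O(1)$, this proves (3).
\end{proof}

By (3) and~\eqref{eq:kappa}, $d_\Omega(o,x)=\frac12\log(1/\delta(x))+O(1)$. Thus $(\Omega,d_\Omega)$ is proper and geodesic, and
\begin{equation}\label{eq:product}
2(x|y)_o=-\log\kappa(x,y)+O(1).
\end{equation}

\part{A necessary condition}

\section{Holomorphic annuli}\label{sec:annuli}

Put $s(\zeta)=\abs{\zeta}+r/\abs{\zeta}$ and $A_r''=\{3r/2\le\abs{\zeta}\le2/3\}$. If $g$ is holomorphic on $A_r$ with values in a unit ball, then the Cauchy estimates for its Laurent coefficients give
\begin{equation}\label{eq:laurent}
\norm{g'(\zeta)}\le Cs(\zeta)/\abs{\zeta}\qquad\text{on }A_r''.
\end{equation}
Joining points by a radial segment and a circular arc, we see that for $\vartheta\le1/2$ the oscillation of $g$ on the \emph{$\vartheta$-middle} $\{r/\vartheta\le\abs{\zeta}\le\vartheta\}$ is at most $C\vartheta$.

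\begin{lemma}\label{lem:depth}
Every annulus $\varphi:A_r\to\Omega$ satisfies, almost everywhere on $A_r''$,
\[
\norm{\varphi'(\zeta)}+\big|\nabla(\log\hat\delta\circ\varphi)(\zeta)\big|\le Cs(\zeta)/\abs{\zeta}.
\]
\end{lemma}

\begin{proof}
The first term is covered by~\eqref{eq:laurent}. Fix $\vartheta$ so small that the image of the $\vartheta$-middle always has Euclidean diameter less than $r_1$. If $\zeta$ is outside the $\vartheta/2$-middle, then $s(\zeta)\ge\vartheta/2$, and we use Lemma~\ref{lem:normal}(2).

Otherwise we may assume $\delta(\varphi(\zeta))\le t_0$. Put $h=h_{\pi(\varphi(\zeta))}\circ\varphi$, which has positive real part on the $\vartheta$-middle. Applying~\eqref{eq:laurent} there to $(h-h(\zeta))/(h+\overline{h(\zeta)})$ gives $\abs{h'(\zeta)}/\Real h(\zeta)\le Cs(\zeta)/\abs{\zeta}$. Now use~\eqref{eq:dlog}.
\end{proof}

Integrating, we find that on $A_r''$ the function $\delta\circ\varphi$ is comparable to $\delta(\varphi(1/2))$. We call this number the \emph{depth} of the annulus.

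\begin{lemma}\label{lem:loglog}
The core of an annulus of depth $t$ has $d_\Omega$-diameter at most $C\log\log(10/t)$.
\end{lemma}

\begin{proof}
Let $\vartheta=ct$ with $c$ small. By~\eqref{eq:near}, the image of the $\vartheta$-middle has diameter at most $1$. Comparison with a disc in logarithmic coordinates gives
\[
K_{A_r}(\zeta;1)\le\frac1{\abs{\zeta}\min\{\log(1/\abs{\zeta}),\log(\abs{\zeta}/r)\}}.
\]
So every point of $A_r'$ is within distance $\log\log(1/\vartheta)+C$ of the $\vartheta$-middle or, if that set is empty, of the circle $\abs{\zeta}=\sqrt r$. This circle has bounded length.
\end{proof}

\begin{proposition}\label{prop:slide}
Let $\sigma$ be a quasi-ultrametric on $\Omega$ bounded above by a multiple of $\kappa$. There is $C'$ such that $\sigma(x,y)\le C't$ whenever $x,y$ lie in the core of an annulus of depth $t$.
\end{proposition}

\begin{proof}
Since $\kappa$ is bounded, we may assume $t$ is small. The circle $\abs{\zeta}=1/2$ has bounded length in $A_r$, so $\kappa\le Ct$ on pairs of points of its image. It therefore suffices to bound $\sigma(\varphi(\zeta_0),\varphi(\zeta_l))$, where $\zeta_0\in A_r'$ and $\zeta_l$ is the point of modulus $1/2$ on the same ray.

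Choose the intermediate points on the ray with $\abs{\zeta_{j+1}}=\min\{9\abs{\zeta_j}/8,1/2\}$. Put
\[
s_j=s(\zeta_j),\qquad t_j=\delta(\varphi(\zeta_j)),\qquad p^j=\pi(\varphi(\zeta_j)).
\]
For each $\alpha>0$, the sum $\sum s_j^\alpha$ is bounded independently of $r$ and $\zeta_0$.

Let $D_j\subset A_r''$ be the disc with center $\zeta_j$ and radius $\abs{\zeta_j}/4$. For $0<\tau\le t_j$ put $\psi=\varphi-(t_j-\tau)\nu(p^j)$. If $\zeta\in D_j$ and $p=\pi(\varphi(\zeta))$, then
\[
\psi(\zeta)-p_\tau=\big(\delta(\varphi(\zeta))-t_j\big)\nu(p)+(t_j-\tau)\big(\nu(p)-\nu(p^j)\big).
\]
By Lemma~\ref{lem:depth} this has norm at most $C_1t_js_j$, for a constant $C_1$. Take $\tau=\tau_j:=t_j\min\{2C_1s_j,1\}$. We claim that
\begin{equation}\label{eq:slid}
d_\Omega\big(p^j_{\tau_j},p^{j+1}_{\tau_j}\big)\le C.
\end{equation}
If $\tau_j<t_j$, then $\norm{\psi(\zeta)-p_{\tau_j}}\le\tau_j/2$. So $\psi$ maps $D_j$ into $\Omega$, and~\eqref{eq:slid} follows from~\eqref{eq:near} and the Schwarz lemma. If $\tau_j=t_j$, it follows from the Schwarz lemma for $\varphi$ and~\eqref{eq:vertical}.

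Now fix $0<\tau\le\min_j\{\tau_j,t_j\}$. By~\eqref{eq:vertical} and~\eqref{eq:slid},
\[
\kappa(p^j_\tau,p^{j+1}_\tau)\le Cts_j,\qquad \kappa(\varphi(\zeta_j),p^j_\tau)\le Ct.
\]
Apply~\eqref{eq:frink} to $\varphi(\zeta_0),p^0_\tau,\dots,p^l_\tau,\varphi(\zeta_l)$. We obtain
\[
\sigma(\varphi(\zeta_0),\varphi(\zeta_l))^\alpha\le Ct^\alpha\Big(2+\sum s_j^\alpha\Big)\le Ct^\alpha,
\]
with constants that also depend on $\sigma$.
\end{proof}

\begin{corollary}\label{cor:nec}
If $(\Omega,d_\Omega)$ is Gromov hyperbolic, then $\Omega$ has bounded annuli.
\end{corollary}

\begin{proof}
By~\eqref{eq:product}, $\kappa$ is a quasi-ultrametric. Take $\sigma=\kappa$ in Proposition~\ref{prop:slide}. Points of the core have depth comparable to $t$, so the bound $\kappa\le C't$ bounds $d_\Omega$.
\end{proof}

\part{A sufficient condition}

\section{Polynomial polyhedra}\label{sec:poly}

Let $\Pc$ be the space of holomorphic polynomials of degree at most $k$ on $\Cb^n$, and fix $m=\dim\Pc+n$. A holomorphic map $\varphi$ from a plane domain to $\Cb^n$ is \emph{$M$-algebraic} if, for every $P\in\Pc$, the function $P\circ\varphi$ is constant or takes each value at most $M$ times. Constants in this section depend only on $n$ and $k$, and in Lemma~\ref{lem:polar} also on $M$.

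\begin{lemma}\label{lem:poly}
There are $\eta>0$ and $M\geq 1$ with the following property. Let $G:\Cb^n\to\Cb^m$ be a proper embedding with components in $\Pc$, and let $X$ be a non-empty connected subset of $\{\norm{G}<\eta\}$.
\begin{enumerate}
\item If $\norm{G}\le s\le\eta$ on $X$ and $g:\{\norm{G}<1\}\to\Delta$ is holomorphic, then $\osc_Xg\le Ms^{1/M}$.
\item Let $e$ be a continuous pseudodistance on the component $W_0$ of $\{\norm{G}<1\}$ containing $X$. If the core of every $M$-algebraic annulus in $W_0$ has $e$-diameter at most $B$, then $\diam_eX\le MB$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $V=G(\Cb^n)$ has degree at most $k^n$, so $V\cap B_1$ has bounded volume. We claim that there is $a>0$, independent of $G$, for which one can find a linear map $L:\Cb^m\to\Cb^n$ of norm at most $1$ and a radius $R\in[a,1/2]$ with
\[
\norm{Ly}\ge a\qquad\text{for all }y\in V\cap\partial B_R.
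\]
If not, take a counterexample $V_j$ for each $a=1/j$. By Bishop's compactness theorem~\cite[Section 15]{Chi}, a subsequence converges in $B_1$, in the local Hausdorff sense, to a set $V_\infty$ that is empty or analytic of pure dimension $n$. For generic $L$, the origin is not an accumulation point of $V_\infty\cap\ker L$. So this set misses some small sphere $\partial B_R$. Then $L$ and $R$ work for $V_j$ when $j$ is large, a contradiction.

Put $u=L\circ G/a$, $W=\{\norm{G}<R,\ \norm{u}<1\}$ and $\eta=a/8$. Then $u:W\to B_1\subset\Cb^n$ is proper, hence a branched covering with at most $k^n$ sheets. Moreover $\{\norm{G}<\eta\}\subset W\cap\{\norm{u}<1/8\}$.

(1) Form the monic polynomial $Q(v,Z)=\prod(Z-g(y))$, the product being over $y\in W\cap u^{-1}(v)$ with multiplicity. Its coefficients are bounded holomorphic functions of $v\in B_1$. For $y\in X$,
\[
\abs{Q(0,g(y))}=\abs{Q(0,g(y))-Q(u(y),g(y))}\le Cs.
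\]
So the connected set $g(X)$ lies in at most $k^n$ discs of radius $Cs^{1/k^n}$.

(2) The critical values of the polynomial map $u$ lie in an algebraic hypersurface $\Sigma$ of bounded degree. Fix $b\in B_{1/8}\setminus\Sigma$. For a dense set of points $y$ in the component $X'\supset X$ of $\{\norm{G}<\eta\}$, the segment $I=[b,u(y)]$ is non-trivial and misses $\Sigma$. It then lifts to a path in $W\cap W_0$ from $y$ to the fiber over $b$. We show that the endpoints of this path are at $e$-distance at most $CB$.

Identify the complex line through $I$ isometrically with $\Cb$, so that $b=0$. Then $I\subset\{\abs{\tau}<1/4\}$, and the disc $\{\abs{\tau}<7/8\}$ lies in $B_1$. The line meets $\Sigma$ in a set $Z$ of bounded cardinality. Put
\[
K=2^{k^n},\qquad \Lambda=\{0,1/8\}\cup\{\abs{z-z'}:z,z'\in Z\},\qquad \mathrm{d}(\tau)=\dist(\tau,Z).
\]
Cut $I$ into boundedly many intervals $J$, on each of which a fixed $z\in Z$ is nearest and $\mathrm d$ does not cross any value $K^{\pm1}\lambda$ with $\lambda\in\Lambda$. If $Z$ is empty, take $J=I$ and $\mathrm d=\infty$. There are two cases.

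\emph{Case 1: on $J$ we have $\mathrm d\ge1/(8K)$, or $\lambda/K\le\mathrm d\le K\lambda$ for some positive $\lambda\in\Lambda$.} Then $J$ splits into boundedly many intervals, each the middle half of a diameter of a disc of radius at most $1/8$ that misses $Z$. Lift such a disc along the path and restrict the lift to $A_{1/4}$. The core of the resulting annulus contains the endpoints of the lifted interval.

\emph{Case 2: on $J$ we have $K\lambda_1\le\mathrm d\le\lambda_2/K$ for consecutive elements $\lambda_1<\lambda_2\le1/8$ of $\Lambda$.} If $\lambda_1=0$, replace it by a small positive number. The ring $\{\lambda_1<\abs{\tau-z}<\lambda_2\}$ misses $Z$. The component of its preimage in $W$ that contains the lift of $J$ is parametrized by an injective map $\varphi:A_r\to W$ with
\[
u(\varphi(\zeta))=z+\lambda_2\zeta^l,\qquad l\le k^n,\qquad r=(\lambda_1/\lambda_2)^{1/l}.
\]
By the choice of $K$, the lift of $J$ lies in the core.

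In both cases the annuli lie in $W_0$ and injectively parametrize open pieces of the preimage of a line under $u$. By B\'ezout's theorem they are $k^n$-algebraic. This proves the bound $CB$.

By continuity, $X'$ is covered by at most $k^n$ closed $e$-balls of radius $CB$. Since $X'$ is connected, (2) follows.
\end{proof}

The next lemma uses Cartwright's theorem~\cite[Theorem 2.3]{Ha}: if $\sum a_j\zeta^j$ takes each value at most $M$ times in $\Delta$, then on $\frac12\Delta$ its modulus is at most $C_M\max_{j\le M}\abs{a_j}$.

\begin{lemma}\label{lem:polar}
Let $\varphi:\Delta\to\Cb^n$ be $M$-algebraic. Let $Q$ be a real polynomial of degree at most $k$ on $\Cb^n$ with $\abs{Q\circ\varphi}\le t$, where $t>0$. Then there is a basis $g=(g_i)$ of $\Pc$ such that
\[
\norm{g\circ\varphi}\le C\text{ on }\tfrac12\Delta,\qquad \abs{Q}\le Ct\norm{g}^2\text{ on }\Cb^n.
\]
\end{lemma}

\begin{proof}
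A function in $\{P\circ\varphi:P\in\Pc\}$ is determined by its $M$-jet at $0$. Choose $g_1,\dots,g_l\in\Pc$ such that the functions $f_i=g_i\circ\varphi$ form a basis of this space and their $M$-jets are orthonormal. By Cartwright's theorem, $\abs{f_i}\le C$ on $\frac12\Delta$. Complete the $g_i$ to a basis of $\Pc$ by polynomials vanishing on $\varphi(\Delta)$, and write $Q=\sum A_{ij}g_i\overline{g_j}$.

We claim that $\abs{A_{ij}}\le Ct$ for $i,j\le l$. Otherwise, take a sequence of counterexamples, divide by $\max_{i,j\le l}\abs{A_{ij}}$, and apply Montel's theorem. The limit is a non-trivial relation $\sum_{i,j\le l} A_{ij}f_i\overline{f_j}=0$ on $\frac12\Delta$ among holomorphic functions with orthonormal $M$-jets. Comparing Taylor coefficients in $\zeta$ and $\overline\zeta$ shows that this is impossible.

Finally, multiply each $g_i$ with $i>l$ by a large constant. This makes the remaining coefficients at most $t$ and does not change $g\circ\varphi$.
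\end{proof}

\section{Sheets and their expansion}\label{sec:sheets}

Let $x\in\Omega$ have depth $t\le t_0$. For $y\in B_{r_1}(x)$ define
\[
\Nc_x(y)=\max\left\{\frac{\norm{y-x}}{t^\epsilon},\ \sup_{q\in\partial\Omega\cap B_{r_1}(x)}\frac{\abs{h_q(y)-h_q(x)}}{\Real h_q(x)}\right\}.
\]
This is continuous in $y$, by~\eqref{eq:hlower} and the Cauchy estimates.

\begin{lemma}\label{lem:sheet}
There are $\eta_0,c_0>0$ and, for each such $x$, a proper embedding $G_x:\Cb^n\to\Cb^m$ with components in $\Pc$ and $G_x(x)=0$, such that the following hold. Let $S(x)$ and $W(x)$ be the components containing $x$ of $\{\Nc_x<\eta_0\}$ and $\{\norm{G_x}<1\}$ respectively.
\begin{enumerate}
\item $S(x)\subset\{\norm{G_x}<\eta\}$, with $\eta$ as in Lemma~\ref{lem:poly}.
\item $W(x)\subset\Omega\cap B_{t^\epsilon}(x)$, and $t/8\le\delta\le6t$ on $W(x)$.
\item If $d_\Omega(x,y)\le c_0$, then $y\in S(x)$.
\end{enumerate}
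\end{lemma}

We call $S(x)$ the \emph{sheet} at $x$.

\begin{proof}
Let $\Fc\subset\Pc$ consist of the functions $t^{-\epsilon}\ell(y-x)$, with $\ell$ a linear form of norm one, and the degree $k$ Taylor polynomials at $x$ of the functions $(h_q-h_q(x))/\Real h_q(x)$ occurring in $\Nc_x$. When $\norm{y-x}\le t^\epsilon$, the Taylor remainders are at most $Ct^{k\epsilon-1}\norm{y-x}\le\frac12t^{-\epsilon}\norm{y-x}$. Hence for such $y$,
\[
\tfrac12\Nc_x(y)\le\sup_{P\in\Fc}\abs{P(y)}\le2\Nc_x(y).
\]
Among the bases of the span of $\Fc$ drawn from the compact set $\overline\Fc$, choose one, $P_1,\dots,P_l$, with determinant of largest modulus. By Cramer's rule, every member of $\Fc$ is a combination of the $P_i$ with coefficients of modulus at most one (Auerbach's lemma). Put $G_x=4m(P_1,\dots,P_l,0,\dots,0)$. This is a proper embedding, because the span contains the functions $\ell(y-x)$. Part (1) holds for small $\eta_0$, and $\{\norm{G_x}<1\}\subset\{\Nc_x<1/2\}$.

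The set $\{\Nc_x<1\}$ contains no point $q\in\partial\Omega$, since $h_q(q)=0$. So $W(x)\subset\Omega$. For $y\in W(x)$, \eqref{eq:hlower} gives
\begin{align*}
\delta(y)&\le2\Real h_{\pi(x)}(y)\le3\Real h_{\pi(x)}(x)\le6t,\\
2\delta(y)&\ge\Real h_{\pi(y)}(y)\ge\tfrac12\Real h_{\pi(y)}(x)\ge t/4.
\end{align*}
This proves (2).

Along a path from $x$ of Kobayashi length at most $2c_0\le1$, the depth is at most $Ct$ by Lemma~\ref{lem:normal}. By~\eqref{eq:power} the path has Euclidean length at most $Cc_0t^{2\epsilon}$. By Lemma~\ref{lem:normal}(1) its image under each $h_q$ has hyperbolic length at most $Cc_0$ in the right half plane. So $\Nc_x\le Cc_0$ on the path, and (3) follows.
\end{proof}

\begin{proposition}\label{prop:expand}
There are $\theta\in(0,\epsilon]$ and $T_0>0$ with the following property. Suppose $\delta(x)=t\le T\le T_0$, $p\in\partial\Omega$ and $\norm{x-p}\le T^\epsilon$. Then $S(x)+T\nu(p)\subset\Omega\cap B_{r_1}(p)$, and every holomorphic $g:\Omega\cap B_{r_1}(p)\to\Delta$ satisfies
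\[
\osc_{S(x)+T\nu(p)}g\le C(t/T)^\theta.
\]
\end{proposition}

\begin{proof}
Write $\nu=\nu(p)$. If $T_0$ is small, then the derivative of $\rho$ in the direction $\nu$ is at least $3/4$ on $B_{3T^\epsilon}(p)$. Therefore
\begin{equation}\label{eq:translate}
\norm{y-x}\le T^\epsilon\text{ and }\rho(y)\ge-T/2\quad\Longrightarrow\quad y+T\nu\in\Omega\cap B_{r_1}(p).
\end{equation}
In particular $\tilde g(y)=g(y+T\nu)$ is defined on $W(x)$. We may assume that $t/T$ is small.

By Lemma~\ref{lem:poly}(2), with $e(y,y')=\abs{\tilde g(y)-\tilde g(y')}$, it suffices to bound the oscillation of $\tilde g$ on the core of an $M$-algebraic annulus in $W(x)$. A holomorphic function on $A_r$ has the same mean on the two boundary circles of $A_r'$. By the maximum principle, its oscillation on $A_r'$ is at most twice the larger of its oscillations on these circles. Each circle is covered by boundedly many discs whose doubles lie in $A_r$. So it suffices to bound the oscillation of $\tilde g$ on $\varphi(\frac12\Delta)$ for an $M$-algebraic disc $\varphi:\Delta\to W(x)$.

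Let $Q$ be the real Taylor polynomial of $\rho$ at $x$ of degree $k$. By Lemma~\ref{lem:sheet}(2), $\abs{Q\circ\varphi}\le Ct$. Let $\mathbf g$ be the basis of $\Pc$ given by Lemma~\ref{lem:polar}, and put
\[
\lambda=(T/t)^\epsilon,\qquad G(y)=\lambda^{-1}\big(\mathbf g(y),\,t^{-\epsilon}(y-x)\big).
\]
If $\norm{G(y)}<1$, then $\norm{y-x}<T^\epsilon$ and
\[
\abs{\rho(y)}\le C\lambda^2t+CT^{k\epsilon}\le CT(t/T)^{1/2}+CT^2\le T/2.
\]
By~\eqref{eq:translate}, $\tilde g$ is defined on all of $\{\norm{G}<1\}$. On the other hand, $\norm{G}\le C/\lambda$ on $\varphi(\frac12\Delta)$. So Lemma~\ref{lem:poly}(1) bounds the oscillation there by $C\lambda^{-1/M}$. Take $\theta=\epsilon/M$.
\end{proof}

\section{The proofs of Theorems~\ref{thm:main} and~\ref{thm:formula}}

A \emph{chain} from $x$ to $y$ is a sequence $x=x_0,\dots,x_l=y$ of points of depth at most $t_0$ such that, of any two consecutive points, one lies in the sheet at the other. Define $\sigma$ by
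\[
\sigma(x,y)^\theta=\min\Big\{1,\ \inf\sum_{j=0}^l\delta(x_j)^\theta\Big\},
\]
where the infimum is over all chains from $x$ to $y$ and $\inf\emptyset=\infty$. Then $\sigma^\theta$ satisfies the triangle inequality, so $\sigma$ is a quasi-ultrametric. By Lemma~\ref{lem:sheet}(2) and $\theta\le\epsilon$,
\begin{equation}\label{eq:sigma}
\max\{\delta(x),\delta(y)\}\le\sigma(x,y),\qquad\norm{x-y}\le C\sigma(x,y)^\epsilon.
\end{equation}

\begin{proposition}\label{prop:lower}
We have $\sigma\le C\kappa$.
\end{proposition}

\begin{proof}
Let $\gamma:[0,L]\to\Omega$ be a unit speed geodesic from $x$ to $y$. Define $\tau_0$ by $\delta(x)e^{2\tau_0}=\kappa(x,y)$. By Lemma~\ref{lem:normal}(3),
\[
\delta(\gamma(\tau))\le C\min\{\delta(x)e^{2\tau},\delta(y)e^{2(L-\tau)}\}=C\kappa(x,y)e^{-2\abs{\tau-\tau_0}}.
\]
We may assume $C\kappa(x,y)\le t_0$, since $\sigma\le1$. By Lemma~\ref{lem:sheet}(3), the points $\gamma(jc_0)$ followed by $y$ form a chain. Its sum is at most $C\kappa(x,y)^\theta$.
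\end{proof}

Let $\Gamma(t)$ be the supremum of the $d_\Omega$-diameters of the cores of annuli of depth at least $t$.

\begin{proposition}\label{prop:upper}
For all $x,y\in\Omega$, writing $\sigma=\sigma(x,y)$,
\[
d_\Omega(x,y)\le\log\frac{\sigma}{\sqrt{\delta(x)\delta(y)}}+M\,\Gamma(\sigma/8)+C.
\]
\end{proposition}

\begin{proof}
If $\sigma$ is bounded below, this follows from the boundedness of $\kappa$. So assume $\sigma$ is small, and take a chain with $\sum\delta(x_j)^\theta\le2\sigma^\theta$. Put $T=A\sigma$, where $A$ is a large constant, and let $p=\pi(x)$ and $x'=x+T\nu(p)$.

The set $U=\bigcup_j S(x_j)$ is connected. Its Euclidean diameter is at most
\[
2\sum\delta(x_j)^\epsilon\le C\sigma^\epsilon=CA^{-\epsilon}T^\epsilon.
\]
So for $A$ large, Proposition~\ref{prop:expand} applies to every $x_j$. For $q\in\partial\Omega\cap B_{r_1}(x')$, apply it to
\[
g=\frac{h_q-h_q(x')}{h_q+\overline{h_q(x')}}.
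\]
As $g(x')=0$, we get $\abs{g}\le C\sum(\delta(x_j)/T)^\theta\le CA^{-\theta}$ on $U+T\nu(p)$. Since
\[
h_q-h_q(x')=2\Real h_q(x')\,\frac{g}{1-g},
\]
we can fix $A$ so large that $\Nc_{x'}<\eta_0$ on $U+T\nu(p)$. This set is connected and contains $x'$. Hence $y'=y+T\nu(p)$ lies in $S(x')$.

Annuli in $W(x')$ have depth at least $\sigma/8$. So Lemma~\ref{lem:poly}(2) gives $d_\Omega(x',y')\le M\,\Gamma(\sigma/8)$. Next, \eqref{eq:vertical} gives $d_\Omega(x,x')\le\frac12\log(\sigma/\delta(x))+C$. Finally $y'$ is within Euclidean distance $CT^{1+\epsilon}$ of $y+T\nu(\pi(y))$, so~\eqref{eq:vertical} and~\eqref{eq:near} give $d_\Omega(y,y')\le\frac12\log(\sigma/\delta(y))+C$. Adding the three bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Propositions~\ref{prop:lower} and~\ref{prop:upper}, with Lemma~\ref{lem:loglog}, give~\eqref{eq:formula}. If $\Omega$ has bounded annuli, then $\Gamma$ is bounded and so is the error term. By~\eqref{eq:product} and~\eqref{eq:formula},
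\[
\log\frac1{\sigma(x,y)}-C\log\log\frac{10}{\sigma(x,y)}\le2(x|y)_o\le\log\frac1{\sigma(x,y)}+C.
\]
In particular $\log(1/\sigma(x,z))\le C(1+(x|z)_o)$. The quasi-ultrametric inequality for $\sigma$ now gives~\eqref{eq:fourpoint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Corollary~\ref{cor:nec}. If $\Omega$ has bounded annuli, then $\kappa$ is comparable to $\sigma$ by Theorem~\ref{thm:formula}. So $e^{-2(x|y)_o}$ is a quasi-ultrametric by~\eqref{eq:product}, and the space is Gromov hyperbolic.

By~\eqref{eq:kappa} and~\eqref{eq:sigma}, we then have $(x_i|y_j)_o\to\infty$ if and only if $\norm{x_i-y_j}+\delta(x_i)+\delta(y_j)\to0$. Thus a sequence in $\Omega$ converges to a point of the Gromov boundary exactly when it converges to a point of $\partial\Omega$. Two such sequences have the same limit in one sense exactly when they do in the other. Both compactifications are metrizable, so the identity extends to a homeomorphism between them.
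\end{proof}

\part{Domains attached to projective hypersurfaces}

From now on $\Omega=\Omega_f$, and constants depend on $f$ and $N$. We allow disconnected manifolds, with infinite Kobayashi distance between components. Put
\[
F(z)=(f(z),z^{\otimes N}),\qquad H(w,z)=(w,F(z)),\qquad Y_v=\{f=v\},\qquad Y=Y_1.
\]
Then $\Omega=\{\norm{H}<1\}$. This domain is star-shaped, and the radial derivative of $\norm{H}^2$ is positive on the boundary. So Theorem~\ref{thm:main} applies to it.

A morphism $\Cb\to\Pb^{n-1}\setminus X$ lifts to a polynomial map $\gamma$ for which $f\circ\gamma$ has no zeros and hence is constant. Also $Y\to\Pb^{n-1}\setminus X$ is finite. So there is a non-constant such morphism if and only if there is a non-constant polynomial map $\gamma:\Cb\to Y$. We call $\gamma$ a \emph{polynomial curve}.

Given $x\in\Omega$, put $t=1-\norm{H(x)}^2$, which is comparable to $\delta(x)$, and $\xi(y)=\ip{H(y)-H(x),H(x)}$. Then
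\begin{equation}\label{eq:identity}
1-\norm{H(y)}^2=t-2\Real\xi(y)-\norm{H(y)-H(x)}^2.
\end{equation}
If $H(y)$ is within Kobayashi distance $R$ of $H(x)$ in the unit ball, then the formula for the automorphisms of the ball~\cite[Section 2.2]{Ru} gives
\begin{equation}\label{eq:ball}
\abs{\xi(y)}\le\mu t,\qquad\norm{H(y)-H(x)}\le\mu\sqrt t,\qquad\text{where }\mu=(e^{2R}-1)/2.
\end{equation}

\section{A polynomial curve implies hyperbolicity}

In this section $n\ge3$ and $\gamma$ is a polynomial curve in $Y$.

\begin{lemma}\label{lem:fiber}
There are $K\ge1$ and $C$ such that, for all $u\in\Cb$ and $\lambda>0$, the set $\{\abs{f-u}<\lambda/2\}\cap B_1$ has Kobayashi diameter at most $C$ in $\{\abs{f-u}<\lambda\}\cap B_K$.
\end{lemma}

\begin{proof}
The cone $Y_0$ meets $\partial B_1$ transversally, in a circle bundle over $X$. This bundle is connected because $n\ge3$. So $Y_v\cap\partial B_1$ is connected for small $\abs{v}$. It is covered by the half-size polydiscs of finitely many fixed polydisc charts in $B_2$ that have $f$ as a coordinate. Hence it has bounded diameter in $Y_v\cap B_2$. After a dilation we obtain $R_0>\norm{\gamma(0)}$ such that, for $R\ge R_0$, the set $Y\cap\partial B_R$ is connected and has diameter at most $C$ in $Y\cap B_{2R}$.

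For $R\ge R_0$, let $\zeta_R$ have least modulus among the solutions of $\norm{\gamma(\zeta)}=R$. Then $\norm{\gamma}\le2^{\deg\gamma}R$ on the disc of radius $2\abs{\zeta_R}$. This disc joins $\gamma(0)$ to $Y\cap\partial B_R$ at bounded cost. Every component of $Y$ is unbounded, so $Y$ is connected, and the compact set $Y\cap\overline{B_{R_0}}$ has finite diameter in $Y\cap B_{R_1}$ for some $R_1$. Altogether, there is $K_1$ such that each $y\in Y$ is within distance $C$ of $\gamma(0)$ in $Y\cap B_{K_1\max\{1,\norm{y}\}}$.

Let $M_0=\sup_{B_1}\abs{f}$. Dilating a local section of $f$ through a smooth point of $Y_0$, we find $K_2\ge1$ and a holomorphic map $\psi:\{\abs{v}<2M_0\}\to B_{K_2}$ with $f\circ\psi=\mathrm{id}$. There is $K$ such that $Y_v\cap B_{K_2}$ has diameter at most $C$ in $Y_v\cap B_K$ whenever $\abs{v}\le M_0$. For $v\ne0$ this follows from the previous paragraph and $Y_v=v^{1/d}Y$. For $v=0$, use lines through the origin.

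Now let $z,z'$ be in the given set. They are at bounded distance from $\psi(f(z))$ and $\psi(f(z'))$ respectively. The segment from $f(z)$ to $f(z')$ has length at most $\min\{\lambda,2M_0\}$. It stays at distance at least $\min\{\lambda/2,M_0\}$ from the boundary of $\{\abs{v-u}<\lambda,\ \abs{v}<2M_0\}$. So its image under $\psi$ has Kobayashi length at most $2$.
\end{proof}

\begin{lemma}\label{lem:U}
For $\norm{z_0}\le1$ and $0<s\le1$, put $U(s)=\{z:\norm{F(z)-F(z_0)}<s\}$. There are $\beta>0$ and $C$, independent of $z_0$ and $s$, such that the component of $U(\beta s)$ containing $z_0$ has diameter at most $C$ in $U(s)$.
\end{lemma}

\begin{proof}
Let $R=s^{1/N}$. First suppose $\norm{z_0}\le R/(4K)$. For $\beta\le(4K)^{-N}$ we have
\[
U(\beta s)\subset\{\abs{f-f(z_0)}<s/4\}\cap B_{R/(2K)},\qquad\{\abs{f-f(z_0)}<s/2\}\cap B_{R/2}\subset U(s).
\]
Apply Lemma~\ref{lem:fiber} after a dilation.

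Otherwise, dilate by $a=\norm{z_0}$, so that $z_0$ becomes a unit vector $\hat z_0$. Then $U(s)$ becomes
\[
\Big\{z: s_1^{-2}\abs{f(z)-f(\hat z_0)}^2+s_2^{-2}\norm{z^{\otimes N}-\hat z_0^{\otimes N}}^2<1\Big\},
\]
where $s_1=sa^{-d}\le s_2=sa^{-N}\le(4K)^N$. On a ball of fixed radius about $\hat z_0$ there are holomorphic coordinates $(\zeta_1,\zeta')$, centered at $\hat z_0$, with $\zeta_1=f-f(\hat z_0)$. They can be chosen so that $\norm{\zeta}$, $\norm{z-\hat z_0}$ and $\|z^{\otimes N}-\hat z_0^{\otimes N}\|$ are uniformly comparable. For a fixed small $c$, the product $\{\abs{\zeta_1}<cs_1,\ \norm{\zeta'}<cs_2\}$ lies in this chart and in $U(s)$. For small $\beta$, the component in question cannot leave the chart, and it lies in the product of half the size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}(1)]
We show that $\Omega$ has bounded annuli. Let $\varphi:A_r\to\Omega$ be an annulus and let $\vartheta$ be a small constant. If $r>\vartheta^2$, then $A_r'$ has bounded diameter in $A_r$. Otherwise every point of $A_r'$ is at bounded distance from the $\vartheta$-middle. So it suffices to bound the diameter of the image $E$ of the $\vartheta$-middle.

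Let $x=(w_0,z_0)=\varphi(\vartheta)$. Apply~\eqref{eq:laurent} to $H\circ\varphi$ followed by an automorphism of the ball sending $H(x)$ to $0$. This shows that~\eqref{eq:ball} holds on the connected set $E$ with $\mu\le C\vartheta$. If $t$ is bounded below, then~\eqref{eq:identity} puts $E$ in a fixed compact subset of $\Omega$. So assume $t$ is small.

\emph{Case 1: $\abs{w_0}\le1/2$.} Then $z_0$ is bounded away from $0$. Near $x$, uniformly, $H$ is an immersion and $d\xi\ne0$. Complete $\xi$ to uniformly bi-Lipschitz holomorphic coordinates $(\xi,\zeta')$ centered at $x$. By~\eqref{eq:identity}, the product $\{\abs{\xi}<ct,\ \norm{\zeta'}<c\sqrt t\}$ lies in $\Omega$ for a fixed $c$. If $\vartheta$ is small, then $E$ lies in the product of half the size.

\emph{Case 2: $\abs{w_0}\ge1/2$.} Now $(\xi,z)$ are global coordinates, and
\[
\abs{w-w_0}\le2\abs{\xi}+2\norm{F(z)-F(z_0)}.
\]
With $s=\sqrt t/10$, identity~\eqref{eq:identity} shows that $\{\abs{\xi}<t/20\}\times U(s)\subset\Omega$. If $\vartheta$ is small, then $\abs{\xi}<t/40$ on $E$, and $E$ projects into the component of $U(\beta s)$ containing $z_0$. Lemma~\ref{lem:U} bounds the diameter of $E$.
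\end{proof}

\section{Annuli of large diameter}

Choose a branch at infinity of an algebraic curve in $Y$. This gives a holomorphic map $\gamma:\{\abs{\zeta}>1\}\to Y$ with a pole at $\infty$, which we may take to be bounded near the unit circle. For large $R$ put $L=\sup_{1<\abs{\zeta}<R}\norm{\gamma(\zeta)}$. Then $L\to\infty$ as $R\to\infty$, and $\norm{\gamma(R/2)}\ge cL$. For small $a>0$, define $w_0>0$ and an annulus $\varphi:A_{1/R}\to\Omega$ by
\[
1-w_0^2-a^{2d}=2(aL)^{2N},\qquad\varphi(\zeta)=(w_0,a\gamma(R\zeta)).
\]
Its depth is comparable to $(aL)^{2N}$. The points $x=\varphi(2/R)$ and $x'=\varphi(1/2)$ lie in its core.

\begin{lemma}\label{lem:retract}
There is $C_1\ge2$ with the following property. Suppose $d_\Omega(x,x')\le B$ and $C_1e^{2B}L^Na^{N-d}\le1$. Put $L'=C_1e^{2B}L$. Then $\gamma(2)$ and $\gamma(R/2)$ are joined by a path of Kobayashi length at most $2B+2$ in $Y\cap B_{L'}$.
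\end{lemma}

\begin{proof}
By~\eqref{eq:ball}, every point $(w,z)$ of the Kobayashi ball $\mathcal B$ of radius $B+2$ about $x$ satisfies
\[
\abs{f(z)-a^d}\le Ce^{2B}(aL)^N,\qquad\norm{z}^N\le Ce^{2B}(aL)^N.
\]
For $C_1$ large, this gives $\abs{f(z)-a^d}<a^d/2$. So $\Pi(w,z)=z/f(z)^{1/d}$, with the principal root, is holomorphic on $\mathcal B$ and takes values in $Y\cap B_{L'}$. It sends $x$ to $\gamma(2)$ and $x'$ to $\gamma(R/2)$.

Join $x$ to $x'$ by a path of length less than $B+1$. A holomorphic disc in $\Omega$ centered on this path maps $\frac12\Delta$ into $\mathcal B$. Hence $\Pi$ at most doubles the length of the path.
\end{proof}

\begin{lemma}\label{lem:gradient}
Suppose $X$ is Kobayashi hyperbolic and $Y$ contains no polynomial curve. There is $C_2$ with the following property. For each $G>0$ and all sufficiently large $L'$, the function $g(z)=\log(L'/\norm{z})$ satisfies
\[
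\abs{dg(z)v}\le C_2(1+g(z))\,K_{Y\cap B_{L'}}(z;v)\qquad\text{wherever }g(z)\le G.
\]
\end{lemma}

\begin{proof}
First let $\psi:\Delta\to Y_0\setminus\{0\}$ be holomorphic with $\norm{\psi}\le1$. Since $X$ is compact and hyperbolic, the induced map $\Delta\to X$ has uniformly bounded derivative on $\frac12\Delta$. So the non-negative function $v=-\log\norm{\psi}$ has uniformly bounded Laplacian there. By Harnack's inequality,
\begin{equation}\label{eq:harnack}
\abs{\nabla v(0)}\le C_3(1+v(0)).
\end{equation}

Put $C_2=C_3+1$ and suppose the lemma fails for some $G$. Dividing the offending discs by $L'$, we obtain holomorphic maps $\psi_j:\Delta\to B_1$. They have $\norm{\psi_j(0)}\ge e^{-G}$, the functions $f\circ\psi_j$ are non-zero constants tending to $0$, and they violate~\eqref{eq:harnack} with $C_2$ in place of $C_3$. A subsequence converges to a map $\psi:\Delta\to Y_0$ with $\psi(0)\ne0$ that violates~\eqref{eq:harnack}. So $\psi$ has an isolated zero $\zeta_0$, of some order $l\ge1$.

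Let $\zeta_j$ minimize $\norm{\psi_j}$ on a small closed disc about $\zeta_0$. Then $\zeta_j\to\zeta_0$, and $\mu_j=\norm{\psi_j(\zeta_j)}$ is positive and tends to $0$. Write $\psi_j(\zeta_j+\zeta)=\sum_ia_{ji}\zeta^i$. We have $\norm{a_{ji}}\le C^i$ and, for large $j$, $\norm{a_{jl}}\ge c$. Define $r_j>0$ by $\max_{1\le i\le l}\norm{a_{ji}}r_j^i=\mu_j$. Then $r_j^l\le C\mu_j$, so $r_j\to0$.

Consider the maps $\zeta\mapsto\psi_j(\zeta_j+r_j\zeta)/\mu_j$. Their terms of degree above $l$ sum to $O(r_j)$ on compact sets. So a subsequence converges to a non-constant polynomial map $P:\Cb\to\Cb^n$, with $\norm{P}\ge1$ and $f\circ P$ constant. If this constant is not zero, a multiple of $P$ is a polynomial curve in $Y$. If it is zero, then the induced map $\Cb\to X$ is constant. In that case $P$ is a non-constant scalar polynomial times a fixed vector, so it has a zero. Both alternatives are contradictions.
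\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}(2)]
Suppose $\Omega$ is Gromov hyperbolic. By Theorem~\ref{thm:main}, $d_\Omega(x,x')\le B$ for a constant $B$ independent of $R$ and $a$. As $N>d$, Lemma~\ref{lem:retract} applies for each large $R$ once $a$ is small enough.

At the endpoint $\gamma(R/2)$ of the resulting path, $g$ is at most a constant $G_0$ independent of $R$. At the other endpoint, $g\to\infty$ as $R\to\infty$. Given $G>G_0$, take $R$ large and integrate the inequality of Lemma~\ref{lem:gradient} from $\gamma(R/2)$ to the first point where $g=G$. This gives
\[
\log\frac{1+G}{1+G_0}\le C_2(2B+2),
\]
which is false for large $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
If $d=2$, a tangent line meets $X$ in only one point. If $d=3$, so does the tangent at a flex. In both cases Theorem~\ref{thm:curves}(1) applies.

If $d\ge4$, then $X$ has genus at least three and is hyperbolic, so Theorem~\ref{thm:curves} gives the equivalence. For the Fermat polynomial, $\zeta\mapsto(\zeta,\omega\zeta,1)$ with $\omega^d=-1$ is a polynomial curve in $Y$. On the other hand, Xu~\cite{Xu} proved that a very general plane curve of degree $d\ge3$ meets every other plane curve in at least $d-2$ distinct points. The closure of the image of a non-constant morphism $\Cb\to\Pb^2\setminus X$ meets $X$ in one point. So for very general $f$ with $d\ge4$ there is no such morphism.
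\end{proof}

\begin{proposition}\label{prop:sharp}
Let $n=2$, $f=z_1z_2$ and $N=3$. There are pairs $x,x'\in\Omega_f$, of depths comparable to a parameter $t\to0$, with the following property. Every quasi-ultrametric $\sigma$ that satisfies the left inequality in~\eqref{eq:formula} also satisfies
\[
d_\Omega(x,x')-\log\frac{\sigma(x,x')}{\sqrt{\delta(x)\delta(x')}}\ge c\log\log\frac1t-C.
\]
\end{proposition}

\begin{proof}
Take $\gamma(\zeta)=(\zeta,1/\zeta)$ and $a=R^{-4}$ in the construction above. Then $L$ is comparable to $R$, and the depth $t$ of $\varphi$ is comparable to $R^{-18}$. Let $B=d_\Omega(x,x')$.

If the hypothesis of Lemma~\ref{lem:retract} fails, then $B\ge\frac12\log R-C$. Otherwise, project the path by $z_1$ to the punctured disc of radius $L'$, on which $\frac12\log\log(L'/\abs{z_1})$ is $1$-Lipschitz. This gives
\[
2B+2\ge\frac12\log\frac{\log(L'/2)}{\log(2L'/R)}\ge\frac12\log\frac{\log R}{C(1+B)}.
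\]
In both cases $B\ge c\log\log R$ for large $R$. Finally, the left inequality in~\eqref{eq:formula} says that $\sigma\le C\kappa$. So $\sigma(x,x')\le C't$ by Proposition~\ref{prop:slide}.
\end{proof}

\end{document}
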